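\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{noise}[theorem]{Noise assumptions}
\newtheorem{geom}[theorem]{Geometric assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ii}{\mathrm i}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Ob}{\mathcal O}
\newcommand{\br}{\overline\rho}
\newcommand{\tn}[1]{\|#1\|_{\mathbf 1}}
\newcommand{\hs}[1]{\|#1\|_{\mathbf 2}}

\title{A diffusion of energy driven by Markovian forcing\\ on a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

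\begin{abstract}
I consider the Schr\"odinger equation on a closed Riemannian manifold with a potential whose amplitude follows a Markov process. Erdo\u gan, Killip, and Schlag proved that the $H^s$ norm grows like $t^{s/4}$ when the manifold is a circle, the profile of the potential is an even trigonometric polynomial, and the coupling is small. I prove this growth law in every dimension and at every nonzero coupling. It holds for a generic profile on any closed manifold, and for every nonconstant smooth profile on the circle. On the flat torus, every nonconstant smooth profile gives the same exponent after a time average. On the circle, and whenever the geodesic flow is ergodic, I also find the limit law of the rescaled energy.
\end{abstract}

\section{Introduction}

This article shows that a quantum particle on a compact manifold, shaken by a potential with a Markovian amplitude, acquires an energy of order $\sqrt t$ by time $t$. Under a generic condition on the shape of the potential, this rate is independent of the dimension, the geometry, and the strength of the forcing. The Hamiltonian motion may be highly resonant, and on the time scale of the noise it is generally too complicated to describe. The proof never has to describe it.

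A classical analog suggests the answer. Let a particle move on a closed manifold $M$ of dimension $d$ with Hamiltonian $|\xi|^2+X_tW(x)$, where $W$ has mean zero and $X_t=\pm1$ changes sign at the times of a Poisson process with rate $\kappa$. The energy is constant between sign changes and jumps by $\pm2W(x)$ at each of them. A fast particle travels far between two jumps, so in a chaotic geometry the jumps should be nearly independent. The energy should then perform a random walk, with a drift fixed by the invariance of phase space volume. This leads to the equation
\begin{equation}\label{FP}
\partial_tw=\sigma E^{1-\frac d2}\partial_E\big(E^{\frac d2-1}\partial_Ew\big),\qquad \sigma=\frac{2\kappa}{|M|}\int_MW^2,
\end{equation}
for the phase space density $w$ at energy $E$. Its solutions spread on the scale $E\sim\sqrt t$.

The quantum model is
\begin{equation}\label{Model}
\ii\partial_t\psi_t=\Big(-\Delta+V_0+\sum_{j=1}^nX_j(\omega_t)W_j\Big)\psi_t ,
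\end{equation}
where $V_0$ and the $W_j$ are smooth real functions on $M$ and $\omega_t$ is a stationary Markov process. The case of a single profile, $n=1$, is already of interest. The prediction $E\sim\sqrt t$ becomes
\begin{equation}\label{Law}
\E\|\psi_t\|_{H^s}^2\asymp t^{\frac s2},\qquad s>0 .
\end{equation}

The closest earlier result is due to Erdo\u gan, Killip, and Schlag~\cite{EKS}. They established~(\ref{Law}) on the circle for potentials $\lambda X_tW(x)$, with $W$ an even trigonometric polynomial and $\lambda$ sufficiently small. Their theorem leaves open whether the law persists at large coupling, for general profiles, and in higher dimensions. I know of no later work that answers these questions. Nersesyan~\cite{Ners} proved that sufficiently nondegenerate random amplitudes make Sobolev norms unbounded almost surely, without a rate. For bounded potentials that are smooth in time, the growth is slower than every power on tori~\cite{Bourgain} and on Zoll manifolds~\cite{Delort}. Growth bounds on tori for another class of random potentials appear in the recent paper~\cite{HSS}. Markovian forcing on the lattice is treated in~\cite{Pillet,KS}, and white noise forcing on $\R^d$ in~\cite{HKOS}. For physical derivations of energy diffusion in driven systems, see~\cite{Wilkinson,ADLP}.

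I will prove~(\ref{Law}) on every closed manifold, with no condition on the size of the $W_j$, provided that they satisfy a nondegeneracy condition along geodesics (Thm.~\ref{ThmMain}). The condition holds for an open dense set of single profiles, and for all nonconstant profiles on the circle. If $d=1$ or the geodesic flow is ergodic, then the energy distribution approaches the self-similar solution of~(\ref{FP}) (Thm.~\ref{ThmLimit}). A weaker condition, met by every nonconstant profile on the flat torus, still gives the exponent in~(\ref{Law}) for time averages (Thm.~\ref{ThmDeg}). The noise is assumed to be bounded and reversible. I make no claim about a limit law for other geodesic flows.

The obstacle to a perturbative proof can be seen on the torus. The Fourier mode $e^{\ii k\cdot x}$ of the potential couples two momenta $\xi$ and $\xi+k$ whose energies differ by $2k\cdot\xi+|k|^2$. On the circle this difference is large at high energy. For $d\geq2$ it vanishes on the Bragg planes, which reach arbitrarily high energies, and near these planes the potential is not a small perturbation. On a general manifold the correlation time of the noise lies far beyond the range of known semiclassical approximations.

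A similar obstacle arises in Clark's study~\cite{Clark} of a randomly kicked particle in a Dirac comb. Clark does not expand the Bragg reflections around plane waves. He follows the particle through functions of the full Hamiltonian, which the reflections leave unchanged. He then extracts the lasting effect of a kick by integrating it along the Hamiltonian flow. I borrow the first device, and the second has a loose analog here. Powers of the instantaneous Hamiltonian serve as weights, and this bounds the growth from above without any reference to resonances. Integrals of the $W_j$ along the flow serve as the effective noise, and this forces the state to spread. In~\cite{Clark}, an adiabatic parameter and explicit eigenfunctions yield a classical Markov process. Neither is available here, and I replace that reduction by inequalities for the purity of the averaged state.

Several other tools are borrowed. The averaged equation is Pillet's~\cite{Pillet}. The use of quadratic and entropic dissipation goes back to Nash~\cite{Nash}, and the weighted estimate is a noncommutative form of Davies' argument~\cite{Davies}. Coupling a Nash inequality to a weighted norm is an idea of Mourrat and Otto~\cite{MO}. Recovering dissipation from a first moment in the noise variable is standard in hypocoercivity; see~\cite{BDMMS}. A Nash inequality for phase space translations of density matrices appears in~\cite{DPR}.

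Section~\ref{SecPre} sets up the dynamics. Section~\ref{SecMain} states the results and derives the growth bounds from three lemmas, which are proved in Sects.~\ref{SecEnergy}--\ref{SecSpread}. The limit law is proved in Sect.~\ref{SecLimit}, and Sect.~\ref{SecEx} verifies the geometric conditions in the examples.

\section{Preliminary discussion}\label{SecPre}

\subsection{The Hamiltonian and the noise}

Let $M$ be a smooth, connected, closed Riemannian manifold of dimension $d\geq1$, and put
$$H_0:=-\Delta+V_0,\qquad H_\omega:=H_0+\sum_{j=1}^nX_j(\omega)W_j .$$
The process $\omega_t$ is a jointly measurable, stationary, reversible Markov process on a standard Borel space $\Omega$. Its invariant law is $\mu$, and its semigroup $P_t=e^{tL}$ is strongly continuous on $L^2(\mu)$.

\begin{noise}\label{Noise}
There are $\gamma,\varkappa>0$ such that
\begin{enumerate}
\item $-L\geq\gamma$ on the functions of mean zero,
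\item $X=(X_1,\dots,X_n)$ is bounded, with $\int X_j\,d\mu=0$ and $\int X_jX_k\,d\mu=\delta_{jk}$,
\item $\E\big[|X(\omega_\tau)-X(\omega_0)|^2\,\big|\,\omega_0\big]\leq\varkappa\tau$ almost surely, for every $\tau>0$.
\end{enumerate}
\end{noise}

The normalization in (2) can be arranged by redefining $V_0$ and the $W_j$, which also absorb the coupling constant. Examples include irreducible reversible chains with finitely many states, and Lipschitz functions of Brownian motion on a closed connected manifold.

Adding constants to $V_0$ and the $W_j$ changes only the phase of $\psi_t$. I therefore assume that $\int_MW_j=0$ and that $H_0,H_\omega\geq1$, and I define $\|\psi\|_{H^s}:=\|H_0^{s/2}\psi\|$. The initial state $\psi_0$ is deterministic, smooth, and normalized in $L^2(M)$. Multiplication by $W_j$ is bounded on each $H^s$, and $[H_0,W_j]$ has order one. Hence every realization satisfies
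\begin{equation}\label{Path}
\|\psi_t\|_{H^s}\leq e^{C_s|t-r|}\|\psi_r\|_{H^s},\qquad \|\psi_t\|_{H^1}\leq C(1+t).
\end{equation}
I will also use the Weyl bound
\begin{equation}\label{Weyl}
\operatorname{rank}1_{H_0\leq R}\leq CR^{\frac d2},\qquad R>0,
\end{equation}
and the equivalence of the norms $\|H_\omega^m\psi\|$ and $\|H_0^m\psi\|$, which is uniform in $\omega$ for each $m\in\Z$.

\subsection{The averaged dynamics and a reduction to jump processes}\label{SecJump}

Define the density matrices
$$\rho_t(\omega):=\E\big[\,|\psi_t\rangle\langle\psi_t|\,\big|\,\omega_t=\omega\big],\qquad \br_t:=\int\rho_t\,d\mu .$$
Inserting the Dyson series for $\psi_t$ and using the Markov property and reversibility gives Pillet's formula~\cite{Pillet,KS}. It says that $\rho_t$ is the mild solution of
\begin{equation}\label{Pil}
\partial_t\rho_t=-\ii[H_\omega,\rho_t]+L\rho_t,\qquad\rho_0=|\psi_0\rangle\langle\psi_0|,
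\end{equation}
in the space of square integrable functions from $\Omega$ to the Hilbert--Schmidt operators. Let $\D(f,g)$ be the Dirichlet form of $-L$, extended to operator-valued functions, and let $\D(f):=\D(f,f)$.

It is convenient to prove the estimates first for noise that moves at Poisson times. For $0<\epsilon\leq\gamma^{-1}$, put $L_\epsilon:=\epsilon^{-1}(P_\epsilon-1)$, and let $Q$ be $\epsilon^{-1}$ times the law of $(\omega_0,\omega_\epsilon)$. The measure $Q$ is symmetric, and the Dirichlet form of $-L_\epsilon$ is
$$\D_\epsilon(f,g)=\frac12\int Q(d\omega,d\omega')\,\langle f'-f,\,g'-g\rangle ,$$
where a prime denotes evaluation at $\omega'$. These forms increase to $\D$ as $\epsilon\searrow0$. By List~\ref{Noise},
\begin{equation}\label{Unif}
\int\Big\|f-\int f\,d\mu\Big\|^2d\mu\leq\frac2\gamma\D_\epsilon(f),\qquad \int Q\,|X'-X|^2g(\omega)\leq\varkappa\int g\,d\mu
\end{equation}
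for Hilbert space valued $f$ and nonnegative $g$.

I call~(\ref{Pil}) with $L_\epsilon$ in place of $L$ the \emph{jump dynamics}. Its generator in $\omega$ is bounded and its solution is smoothing by~(\ref{Path}), so the differentiations below are legitimate. Since $e^{tL_\epsilon}\to P_t$ strongly, the Dyson series shows that the jump dynamics converges in norm to $\rho_t$ for each $t$. When discussing the jump dynamics I drop the index $\epsilon$. All constants will be independent of it.

\subsection{Semiclassical facts}

Let $p(x,\xi):=|\xi|^2$ on $T^*M$, let $\varphi_u$ be its Hamiltonian flow, and let $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. Fix a semiclassical quantization $\Op=\Op_h$, where $0<h\leq1$. I write $A\simeq a$ when $A$ is a compactly microlocalized semiclassical pseudodifferential operator with principal symbol $a\in C_c^\infty(T^*M)$. The following facts are standard~\cite[Chs.~4, 11, 14, 15]{Zworski}.
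\begin{enumerate}[(S1)]
\item If $A\simeq a$, then $\|A\|\leq C$, and $A-\Op(a)$ has operator norm $O(h)$ and Hilbert--Schmidt norm $O(h^{1-d/2})$. Moreover, $(2\pi h)^d\Tr[A^*A]\to\int|a|^2$.
\item If $A\simeq a$ and $B\simeq b$, then $A^*\simeq\overline a$, $AB\simeq ab$, $BA\simeq ab$, and $\frac\ii h[A,B]\simeq\{a,b\}$. The same holds if $B$ is a semiclassical differential operator with principal symbol $b$.
\item For $f\in C_c^\infty(\R)$, one has $f(h^2(-\Delta+V))\simeq f(p)$, uniformly for $V$ in bounded subsets of $C^\infty(M)$.
\item If $A\simeq a$, then $e^{\ii huH_0}Ae^{-\ii huH_0}\simeq a\circ\varphi_u$, locally uniformly in $u\in\R$.
\end{enumerate}
For symbols supported in a fixed compact set, the error bounds involve only finitely many of their derivatives.

\subsection{Notation}

\begin{center}
\begin{tabular}{ll}
$\|A\|,\ \tn A,\ \hs A$ & Operator, trace, and Hilbert--Schmidt norms\\[2pt]
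$Z(r)$ & The freely evolved operator $e^{-\ii rH_0}Ze^{\ii rH_0}$\\[2pt]
$S_{j,\tau}$ & The integrated profile $\int_0^\tau e^{\ii rH_0}W_je^{-\ii rH_0}\,dr$\\[2pt]
$y(t)$ & The purity $\int\hs{\rho_t}^2\,d\mu$\\[2pt]
$c,\ C$ & Positive constants independent of $t$, $h$, and $\epsilon$
\end{tabular}
\end{center}
Constants may depend on the model, on $\psi_0$, and on fixed exponents.

\section{Statements of the main results with an outline of the proofs}\label{SecMain}

Section~\ref{SecND} treats nondegenerate forcing, for which the bounds are sharp. Section~\ref{SecDeg} explains what remains true when the nondegeneracy condition is dropped.

\subsection{The nondegenerate case}\label{SecND}

Both of the following conditions refer to the same open set $\Ob\subset M$.

\begin{geom}\label{Geom}\mbox{}
\begin{enumerate}[(A)]
\item The function $q:=\sum_j|\nabla W_j|^2$ is positive on $\overline\Ob$, and there are $T,C>0$ such that
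\begin{equation}\label{Obs}
\|\psi\|^2\leq C\int_0^T\|1_\Ob\, e^{-\ii rH_0}\psi\|^2\,dr,\qquad\psi\in L^2(M).
\end{equation}
\item If $J$ is a Jacobi field along a unit speed geodesic starting in $\overline\Ob$, and $dW_j(J(u))=0$ for all $j$ and all $u\geq0$, then $J=0$.
\end{enumerate}
\end{geom}

Condition (B) says that the values of the potential along a geodesic detect every infinitesimal change of that geodesic. Neither condition is affected by multiplying the $W_j$ by a nonzero constant.

\begin{proposition}\label{PropEx}
Let $V_0$ be arbitrary, and write $\mathbb T^d=\R^d/2\pi\Z^d$.
\begin{enumerate}
\item For every $M$ there is an open dense set $\mathcal G\subset C^\infty(M,\R)$ such that (A) and (B) hold for some $\Ob$ whenever $W_1\in\mathcal G$. On a circle, $\mathcal G$ contains every nonconstant function.
\item On $\mathbb T^d$, condition (A) holds for some $\Ob$ whenever one of the $W_j$ is nonconstant. Both conditions hold if the vectors $\nabla W_j$ span $\R^d$ at one point, or if $d=2$ and $W_1$ is a nonzero multiple of $\cos x_1+\cos x_2$.
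\end{enumerate}
\end{proposition}

\begin{theorem}\label{ThmMain}
Assume (A) and (B). For each $s>0$ there are $c,C>0$ such that for all $t\geq0$ and $\theta>0$,
$$c(1+t)^{\frac s2}\leq\E\|\psi_t\|_{H^s}^2\leq C(1+t)^{\frac s2},\qquad \E\big\|1_{H_0\leq\theta\sqrt t}\,\psi_t\big\|^2\leq C\theta^{\frac d4}.$$
Moreover, $\limsup_{t\to\infty}\frac{\log\|\psi_t\|_{H^s}}{\log t}=\frac s4$ almost surely.
\end{theorem}

The diffusion constant for the energy is
$$\sigma:=\sum_{j,k}\D(X_j,X_k)\,\frac1{|M|}\int_MW_jW_k ,$$
which is positive by the spectral gap. It agrees with~(\ref{FP}) for the two-state noise, and it is exactly quadratic in the coupling.

\begin{theorem}\label{ThmLimit}
Assume (A) and (B), and suppose that $d=1$ or that the geodesic flow is ergodic on the unit cotangent bundle. Then for every bounded continuous $f$ and every $s>0$,
\begin{align*}
\lim_{t\to\infty}\E\Big\langle\psi_t,\,f\Big(\frac{H_0}{\sqrt{4\sigma t}}\Big)\psi_t\Big\rangle&=\frac2{\Gamma(\frac d4)}\int_0^\infty f(E)\,E^{\frac d2-1}e^{-E^2}\,dE,\\
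\lim_{t\to\infty}\frac{\E\|\psi_t\|_{H^s}^2}{(4\sigma t)^{s/2}}&=\frac{\Gamma(\frac d4+\frac s2)}{\Gamma(\frac d4)} .
\end{align*}
\end{theorem}

The central point in the proof of Thm.~\ref{ThmMain} is the estimate $y(t)\leq Ct^{-d/4}$. It says that the averaged state is spread over about as many levels as there are below the energy $\sqrt t$. The argument has three steps.
\begin{enumerate}[(I).]
\item \textbf{Control over the energy:} Weighted by powers of $H_\omega$, the purity cannot move to high energies faster than diffusively.
\item \textbf{From dissipation to commutators:} If little purity is lost during some time interval, then $\br_t$ nearly commutes with the integrated profiles $S_{j,\tau}$.
\item \textbf{From commutators to spreading:} An operator that nearly commutes with the integrated profiles cannot be concentrated on a small part of phase space.
\end{enumerate}

For the jump dynamics, $y(0)=1$ and $y'(t)=-2\D(\rho_t)$. Define
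$$\delta_t:=y(t)-y(t+T+1),\qquad \widetilde\delta_t:=\int_t^{t+T+1}\D(\sqrt{\rho_r})\,dr .$$
For a trace class operator $Z$, define
$$\N(Z):=\sup_{0\leq\tau\leq1}\sum_{j=1}^n\int_0^T\tn{[S_{j,\tau},Z(r)]}\,dr .$$
The next three lemmas make (I), (II), and (III) precise.

\begin{lemma}\label{LemEnergy}
For each integer $m\geq1$, the jump dynamics satisfies
$$\hs{H_0^m\br_t}^{2/m}\leq C+C\int_0^ty(r)^{1/m}\,dr .$$
\end{lemma}

\begin{lemma}\label{LemComm}
The jump dynamics satisfies the following bounds for all $t\geq0$:
\begin{enumerate}
\item $\N(\br_t^{\,2})\leq C\hs{\br_t}\,\delta_t^{1/2}$ and $y(t)\leq C\hs{\br_t}^2+C\delta_t$,
\item $\N(\br_t)\leq C\,\widetilde\delta_t^{\,1/2}$ and $\int_0^t\D(\sqrt{\rho_r})\,dr\leq C\log(2+t)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemSpread}
There are constants $R_0,K,C$ with the following properties. Let $Z\geq0$ be a nonzero trace class operator, and put $N:=\Tr Z$.
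\begin{enumerate}
\item If (A) holds and $R\geq R_0$, then $N\leq CR\,\N(Z)+C\Tr[1_{H_0>R}Z]$.
\item If (A) and (B) hold, $\Tr\sqrt Z\leq1$, and $R\geq KN^{-2/d}$, then
$$N\leq CR^{\frac78}N^{-\frac1{4d}}\,\N(Z)+C\Tr[1_{H_0>R}Z].$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
I begin with the jump dynamics. Fix an integer $m>d/4$ and a time $t_1$, and let $t\in[0,t_1]$ maximize $(1+t)^{d/4}y(t)$. I will bound this maximum independently of $t_1$ and $\epsilon$. Since $y\leq1$, I may assume that $t$ exceeds any fixed constant. By the choice of $t$,
$$y(r)\leq\Big(\frac{1+t}{1+r}\Big)^{\frac d4}y(t),\qquad 0\leq r\leq t .$$
In particular $y(t)\geq(1+t)^{-d/4}$, and Lem.~\ref{LemEnergy} gives $\hs{H_0^m\br_r}^2\leq Ct^my(t)$ for $r\leq t$.

The interval $[t/2,t]$ contains at least $ct$ disjoint intervals of length $T+1$, and $y$ decreases by at most $Cy(t)$ across it. One of these intervals, say $[r,r+T+1]$, thus has $\delta_r\leq Cy(t)/t$. Put $Z:=\br_r^{\,2}$ and $N:=\Tr Z$, so that $\Tr\sqrt Z=1$. For large $t$, Part (1) of Lem.~\ref{LemComm} yields $cy(t)\leq N\leq Cy(t)$. Therefore
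$$\N(Z)\leq\frac{CN}{\sqrt t},\qquad\Tr[1_{H_0>R}Z]\leq CR^{-2m}t^mN .$$
Take $R=K_1\sqrt t$, with $K_1$ so large that the last term in Part (2) of Lem.~\ref{LemSpread} is at most $N/2$. Either $R<KN^{-2/d}$, or that lemma applies and gives $1\leq Ct^{-1/16}N^{-1/(4d)}$. In both cases $N\leq Ct^{-d/4}$, which bounds the maximum.

Inserting this bound into Lem.~\ref{LemEnergy}, I obtain for all $t\geq0$ and all integers $m>d/4$
\begin{equation}\label{Purity}
y(t)\leq C(1+t)^{-\frac d4},\qquad\hs{H_0^m\br_t}^2\leq C(1+t)^{m-\frac d4}.
\end{equation}
These inequalities survive the limit $\epsilon\searrow0$, so they hold for the original noise.

The Cauchy--Schwarz inequality, (\ref{Weyl}), and~(\ref{Purity}) now give
\begin{equation}\label{Shell}
\Tr[1_{H_0\leq R}\,\br_t]\leq C\Big(\frac R{\sqrt{1+t}}\Big)^{\frac d4},\qquad \Tr[1_{R<H_0\leq2R}\,\br_t]\leq C\Big(\frac{\sqrt{1+t}}R\Big)^{m-\frac d4}.
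\end{equation}
The first inequality gives the bound involving $\theta$. With $R$ a small multiple of $\sqrt{1+t}$, it also gives the lower bound on $\E\|\psi_t\|_{H^s}^2=\Tr[H_0^s\br_t]$. The upper bound follows by summing the second inequality over $R=2^k\sqrt{1+t}$, $k\geq0$, with $m>s+d/4$.

Finally, let $\beta>0$. Jensen's inequality gives $\|\psi\|_{H^s}^{2k}\leq\|\psi\|_{H^{ks}}^2$ for normalized $\psi$. Hence the event $\|\psi_t\|_{H^s}>t^{s/4+\beta}$ has probability $O(t^{-2k\beta})$ for every $k\geq1$. The Borel--Cantelli lemma along integer times and~(\ref{Path}) bound the limit superior by $s/4$. Conversely, the bound with $\theta=t^{-\beta}$ shows that $\|\psi_t\|_{H^s}^2\geq\frac12t^{s/2-s\beta}$ outside an event of probability $O(t^{-\beta d/4})$. These probabilities are summable along $t=2^k$.
\end{proof}

\subsection{The degenerate case}\label{SecDeg}

Without (B), the state need not spread in all directions. This happens, for instance, on $\mathbb T^2$ when the potential depends only on $x_1$. The exponent is nevertheless unchanged.

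\begin{theorem}\label{ThmDeg}
For all $s,\beta>0$, and with no geometric assumption, $\E\|\psi_t\|_{H^s}^2\leq C(1+t)^{\frac s2+\beta}$. If (A) holds, then for $t\geq2$,
$$\frac1t\int_0^t\E\|\psi_r\|_{H^s}^2\,dr\geq c\Big(\frac t{\log t}\Big)^{\frac s2}.$$
\end{theorem}

\begin{proof}
Since $y\leq1$, Lem.~\ref{LemEnergy} gives $\hs{H_0^m\br_t}^2\leq C(1+t)^m$, and this survives the limit $\epsilon\searrow0$. Hence $\Tr[1_{R<H_0\leq2R}\,\br_t]\leq CR^{d/4-m}(1+t)^{m/2}$. Summing over dyadic $R\geq(1+t)^{1/2+\beta/s}$, with $m$ large, proves the upper bound.

For the jump dynamics, Part (1) of Lem.~\ref{LemSpread} and Part (2) of Lem.~\ref{LemComm} give
$$1\leq CR\,\widetilde\delta_r^{\,1/2}+C\Tr[1_{H_0>R}\,\br_r],\qquad\frac1t\int_0^t\widetilde\delta_r^{\,1/2}\,dr\leq C\Big(\frac{\log t}t\Big)^{\frac12}.$$
Let $t$ be large, and let $R$ be a small fixed multiple of $(t/\log t)^{1/2}$. Then the average of $\Tr[1_{H_0>R}\,\br_r]$ over $r\in[0,t]$ is at least $c$. The projection $1_{H_0\leq R}$ has finite rank, so this bound also survives the limit $\epsilon\searrow0$. It implies the claim for large $t$. For bounded $t$ it suffices to use $H_0\geq1$.
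\end{proof}

\section{Control over the energy}\label{SecEnergy}

The weight in this section is a power of the instantaneous Hamiltonian. The unitary part of the dynamics conserves it exactly, however resonant that part may be.

\begin{proof}[Proof of Lem.~\ref{LemEnergy}]
Put $G:=H_\omega^m$ and $z_m(t):=\int\hs{G\rho_t}^2\,d\mu$. The commutator in~(\ref{Pil}) makes no contribution to the derivative of $z_m$, and so
$$\frac{d}{dt}z_m=-\operatorname{Re}\int Q\,\big\langle(G')^2\rho'-G^2\rho,\ \rho'-\rho\big\rangle .$$
Write $(G')^2\rho'-G^2\rho=(G')^2(\rho'-\rho)+((G')^2-G^2)\rho$. Completing the square in $G'(\rho'-\rho)$ gives
$$\frac{d}{dt}z_m\leq\frac14\int Q\,\hs{(G')^{-1}((G')^2-G^2)\rho}^2 .$$
The operator
$$(G')^2-G^2=\sum_{i=0}^{2m-1}H_{\omega'}^i(H_{\omega'}-H_\omega)H_\omega^{2m-1-i}$$
is a differential operator of order at most $4m-2$. Its coefficients and their derivatives are $O(|X'-X|)$. Consequently
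$$\big\|(G')^{-1}((G')^2-G^2)H_\omega^{1-m}\big\|\leq C|X'-X| .$$
By~(\ref{Unif}) and H\"older's inequality,
$$\frac{d}{dt}z_m\leq Cz_{m-1}\leq Cz_m^{1-1/m}y^{1/m}.$$
Integrating bounds $z_m(t)^{1/m}$ by the right side of the lemma. Finally, $\hs{H_0^m\br_t}^2\leq Cz_m(t)$ by Jensen's inequality and the equivalence of norms.
\end{proof}

\section{From dissipation to commutators}\label{SecComm}

\subsection{Integrating the noise along the Hamiltonian flow}

In this subsection $\|\cdot\|_*$ stands for either the trace norm or the Hilbert--Schmidt norm. Put
$$\eta_j(t):=\int X_j\rho_t\,d\mu,\qquad \D(X_j,\rho_t):=\frac12\int Q\,(X_j'-X_j)(\rho_t'-\rho_t),$$
and
$$e(t):=\int\|\rho_t-\br_t\|_*\,d\mu+\sum_j\|\D(X_j,\rho_t)\|_* .$$

\begin{lemma}\label{LemInt}
Fix $t\geq0$, and put $Z:=\br_t$ and $I:=\int_t^{t+T+1}e(r)\,dr$. For the jump dynamics,
\begin{enumerate}
\item $\|\br_{t+r}-Z(r)\|_*\leq CI$ for $0\leq r\leq T+1$,
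\item $\int_0^T\|[S_{j,\tau},Z(r)]\|_*\,dr\leq CI$ for $0\leq\tau\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1): Since $X_j$ has mean zero, $\|\eta_j\|_*\leq Ce$. Integrating~(\ref{Pil}) over $\Omega$ gives
$$\partial_t\br=-\ii[H_0,\br]-\ii\sum_j[W_j,\eta_j],$$
and the claim follows from Duhamel's formula.

\medskip\noindent Part (2): Multiplying~(\ref{Pil}) by $X_j$ before integrating gives
$$\partial_t\eta_j=-\ii[H_0,\eta_j]-\ii[W_j,\br]+\mathcal E_j,$$
where
$$\mathcal E_j:=-\ii\sum_k\Big[W_k,\int X_jX_k(\rho-\br)\,d\mu\Big]-\D(X_j,\rho),\qquad\|\mathcal E_j\|_*\leq Ce .$$
Apply Duhamel's formula on $[t+r,t+r+\tau]$, and use Part (1) to replace $\br_{t+r+u}$ by $Z(r+u)$. Since $e^{\ii uH_0}Z(r+u)e^{-\ii uH_0}=Z(r)$, the result is
$$e^{\ii\tau H_0}\eta_j(t+r+\tau)e^{-\ii\tau H_0}-\eta_j(t+r)=-\ii[S_{j,\tau},Z(r)]+O(I).$$
The left side has norm at most $Ce(t+r+\tau)+Ce(t+r)$. Integration over $r\in[0,T]$ finishes the proof.
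\end{proof}

\subsection{Proof of Lemma~\ref{LemComm}}

\begin{proof}[Proof of Lem.~\ref{LemComm}]
Part (1): Use the Hilbert--Schmidt norm in Lem.~\ref{LemInt}. By~(\ref{Unif}) and Cauchy--Schwarz, $e(r)^2\leq C\D(\rho_r)$, so that $I\leq C\delta_t^{1/2}$. The first claim follows from $\tn{[S,Z^2]}\leq2\hs Z\hs{[S,Z]}$. For the second, let $r\in[t,t+T+1]$. Then
$$y(t)\leq\delta_t+y(r)\leq\delta_t+\hs{\br_r}^2+C\D(\rho_r)\leq2\hs{\br_t}^2+C\delta_t+C\D(\rho_r),$$
and it remains to average over $r$.

\medskip\noindent Part (2): Use the trace norm. Any two density matrices satisfy $\tn{\rho'-\rho}\leq2\hs{\sqrt{\rho'}-\sqrt\rho}$. Thus~(\ref{Unif}) gives $e(r)^2\leq C\D(\sqrt{\rho_r})$, and Lem.~\ref{LemInt} proves the first claim.

For the second claim, let $\beta>0$ and $\Phi(x):=(x+\beta)\log(x+\beta)-\beta\log\beta$. Unitary conjugation preserves $\Tr\Phi(\rho)$, and hence
\begin{align*}
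-\frac d{dt}\int\Tr\Phi(\rho_t)\,d\mu&=\frac12\int Q\,\Tr\big[(\rho_t'-\rho_t)\big(\log(\rho_t'+\beta)-\log(\rho_t+\beta)\big)\big]\\
&\geq4\D\big(\sqrt{\rho_t+\beta}-\sqrt\beta\big).
\end{align*}
The inequality follows by expanding the trace in eigenbases of $\rho_t$ and $\rho_t'$ and using $(a-b)(\log a-\log b)\geq4(\sqrt a-\sqrt b)^2$. Note that $\Phi(x)\geq x\log x$, and that $\Tr\Phi(\rho_0)=\Phi(1)\to0$ as $\beta\searrow0$. Integrating in time and letting $\beta\searrow0$ gives
$$4\int_0^t\D(\sqrt{\rho_r})\,dr\leq-\int\Tr[\rho_t\log\rho_t]\,d\mu\leq d\,\Tr[\br_t\log H_0]+\log\Tr H_0^{-d}.$$
The last step is the Gibbs variational principle. By Jensen's inequality, (\ref{Path}), and~(\ref{Weyl}), the right side is at most $C\log(2+t)$.
\end{proof}

\section{From commutators to spreading}\label{SecSpread}

This section involves no randomness. Given an energy $R$, put $h:=R^{-1/2}$ and
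$$B_{j,u}:=h^{-1}S_{j,hu}=\int_0^ue^{\ii hvH_0}W_je^{-\ii hvH_0}\,dv,\qquad b_{j,u}:=\int_0^uW_j\circ\varphi_v\,dv .$$
The operators $B_{j,u}$ are bounded and self-adjoint. Let $A\simeq a$. Applying (S4) to $A$, then (S2), and then (S4) again shows that
\begin{equation}\label{Calc}
B_{j,u}A\simeq b_{j,u}a,\qquad\frac\ii{hu}[A,B_{j,u}]\simeq\frac1u\{a,b_{j,u}\},
\end{equation}
uniformly for $u>0$ in bounded sets. If $hu\leq1$, then also
\begin{equation}\label{BN}
\frac1h\int_0^T\tn{[B_{j,u},Z(r)]}\,dr\leq R\,\N(Z).
\end{equation}
Egorov's theorem is therefore needed only for times of order $h$, during which the particle travels a bounded distance.

\subsection{Proof of Part (1) of Lemma~\ref{LemSpread}}

\begin{proof}
Choose $\chi\in C_c^\infty(\R)$ equal to one on $[0,2]$, and put $a_j:=\chi(p)\langle\xi,dW_j\rangle$. The symbol $k:=\sum_j\{a_j,W_j\}$ equals $q$ on $\{p\leq2\}$. For $0<u\leq1$, (\ref{Calc}) gives the operator norm estimate
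$$\sum_j\frac\ii{hu}[\Op(a_j),B_{j,u}]=\Op(k)+O(u+h).$$
Let $\Pi:=1_{H_0\leq R}$. By (S2) and (S3), $(\Op(k)-q)\Pi=O(h)$, while $\Op(k)-q$ is bounded uniformly in $h$. Cyclicity of the trace and Cauchy--Schwarz now give
$$\Tr[qZ]\leq\frac C{hu}\sum_j\tn{[B_{j,u},Z]}+C(u+h)N+C\big(N\Tr[(1-\Pi)Z]\big)^{\frac12}.$$
Apply this to $Z(r)$ and integrate over $[0,T]$. By (A), applied to the eigenvectors of $Z$, the left side becomes at least $cN$. The projection $\Pi$ commutes with the free evolution, so~(\ref{BN}) yields
$$cN\leq\frac{CR}u\,\N(Z)+C(u+h)N+C\big(N\Tr[(1-\Pi)Z]\big)^{\frac12}.$$
Fix a small $u$, require $h$ to be small, and absorb the terms proportional to $N$.
\end{proof}

\subsection{An estimate on a single energy shell}

\begin{lemma}\label{LemShell}
Assume (A) and (B). For all sufficiently large $R$, all $\varrho\in[R^{-1},1]$, and all $Z\geq0$ with $\Tr\sqrt Z\leq1$,
$$\Tr[1_{R<H_0\leq2R}Z]\leq C\varrho\big(R\,\N(Z)+\Tr Z\big)+C\varrho^{-2d}R^{-\frac d2}.$$
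\end{lemma}

\begin{proof}
Let $\mathcal K:=\{(x,\xi):x\in\overline\Ob,\ \frac12\leq p\leq4\}$. Steps (i) and (ii) prove an estimate near one point of $\mathcal K$, and step (iii) assembles these estimates.

\medskip\noindent (i). Fix $z_0\in\mathcal K$. A tangent vector $v$ to $T^*M$ at $z_0$ determines a Jacobi field $J$, namely the projection of $d\varphi_u(v)$ to $M$. This field vanishes identically only if $v=0$. Since $\partial_u\,db_{j,u}(v)=dW_j(J(u))$, condition (B) says that the differentials $db_{j,u}$ span the cotangent space at $z_0$. Choose $2d$ of the functions $b_{j,u}$ that form a coordinate system near $z_0$. Call them $b_1,\dots,b_{2d}$, and let $B_1,\dots,B_{2d}$ be the corresponding operators.

Take a chart around the base point of $z_0$. Let $\ell$ range over the canonical coordinates $x_i,\xi_i$, and let $\widehat\ell$ be $x_i$ or $-\ii h\partial_i$ accordingly. Near $z_0$ one has $\ell=F_\ell(b_1,\dots,b_{2d})$ with $F_\ell\in C_c^\infty(\R^{2d})$. Choose a real symbol $a$, supported where these identities hold, with $a(z_0)\neq0$. Let $A\simeq a$ have its kernel supported in the chart. After the unitary identification given by the chart, $Y:=AZA^*$ is a positive operator on $L^2(\R^d)$. I claim that
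\begin{equation}\label{Grad}
\tn{[\widehat\ell,Y]}\leq C\sum_{k=1}^{2d}\tn{[B_k,Z]}+Ch\Tr Z .
\end{equation}

To see this, write $F_\ell(b)=\int\widehat F_\ell(\alpha)e^{\ii\alpha\cdot b}\,d\alpha$ and put
$$\mathbf F:=\int\widehat F_\ell(\alpha)\,e^{\ii\alpha_1B_1}\cdots e^{\ii\alpha_{2d}B_{2d}}\,d\alpha .$$
Since $\tn{[e^{\ii\alpha_kB_k},Z]}\leq|\alpha_k|\tn{[B_k,Z]}$, it follows that $\tn{[\mathbf F,Z]}\leq C\sum_k\tn{[B_k,Z]}$. Differentiating $e^{-\ii\alpha_kB_k}\Op(e^{\ii\alpha_kb_k}a)$ in $\alpha_k$ and using~(\ref{Calc}) shows that
$$e^{\ii\alpha_kB_k}\Op(a)=\Op(e^{\ii\alpha_kb_k}a)+O\big(h(1+|\alpha_k|)^C\big).$$
Iterating this identity, and its adjoint, gives
$$\mathbf FA^*=A^*\widehat\ell+O(h),\qquad A\mathbf F=\widehat\ell A+O(h).$$
Thus $[\widehat\ell,Y]$ differs from $A[\mathbf F,Z]A^*$ by $O(h\Tr Z)$ in trace norm. This proves~(\ref{Grad}).

\medskip\noindent (ii). Let $T_z$, $z\in\R^{2d}$, be the unitary semiclassical translations of phase space. Let $Y_\varrho$ be the average of $T_zYT_z^*$ over the ball $|z|\leq\varrho$. The generators of the translations are linear combinations of the operators $\widehat\ell/h$, and $\int T_zYT_z^*\,dz=(2\pi h)^d(\Tr Y)I$. Hence
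$$\tn{Y-Y_\varrho}\leq\frac\varrho h\sum_\ell\tn{[\widehat\ell,Y]},\qquad\|Y_\varrho\|\leq C_1\varrho^{-2d}h^d\Tr Y .$$
Put $\lambda:=2C_1\varrho^{-2d}h^d$. Because $\Tr\sqrt Z\leq1$, the operator $Z1_{Z>\lambda^2}$ has rank at most $\lambda^{-1}$, and $Z1_{Z\leq\lambda^2}$ has trace at most $\lambda$. Let $\Pi$ project onto the range of $AZ1_{Z>\lambda^2}$. Then
$$\Tr Y\leq\Tr[\Pi Y]+C\lambda\leq\lambda^{-1}\|Y_\varrho\|+\tn{Y-Y_\varrho}+C\lambda .$$
The first term on the right is at most $\frac12\Tr Y$. Together with~(\ref{Grad}), this gives
\begin{equation}\label{Local}
\Tr[AZA^*]\leq C\varrho\Big(\frac1h\sum_k\tn{[B_k,Z]}+\Tr Z\Big)+C\varrho^{-2d}h^d .
\end{equation}

\medskip\noindent (iii). By compactness, finitely many of the symbols from (i), say $a_i$, have no common zero on $\mathcal K$. Let $A_i$ be the corresponding operators. Choose $f\in C_c^\infty((\frac12,4))$ with $0\leq f\leq1$ and $f=1$ on $[1,2]$. Choose $\chi\in C^\infty(M)$ equal to one on $\Ob$ and supported so near $\overline\Ob$ that $\chi f(p)=\sum_ic_ia_i$, with $c_i\in C_c^\infty(T^*M)$. For $\mathbf f:=f(h^2H_0)$, facts (S2) and (S3) give $\chi\mathbf f=\sum_i\Op(c_i)A_i+O(h)$. Applying~(\ref{Obs}) to the eigenvectors of $\mathbf fZ\mathbf f$ therefore yields
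$$\Tr[\mathbf fZ\mathbf f]\leq C\int_0^T\Tr[1_\Ob\,\mathbf fZ(r)\mathbf f]\,dr\leq C\sum_i\int_0^T\Tr[A_iZ(r)A_i^*]\,dr+Ch^2\Tr Z .$$
Insert~(\ref{Local}) for $Z(r)$. Only finitely many values of $u$ occur, so~(\ref{BN}) applies when $h$ is small. Since $h^2\leq\varrho$, the lemma follows.
\end{proof}

\subsection{Proof of Part (2) of Lemma~\ref{LemSpread}}

\begin{proof}
Put $R_*:=N^{-2/d}$. The hypothesis $\Tr\sqrt Z\leq1$ implies $R_*\geq1$. Let $K$ be large. For each $R'=2^kKR_*$ with $k\geq0$ and $R'\leq R$, apply Lem.~\ref{LemShell} at the energy $R'$ with $\varrho=(R_*/R')^{1/8}$. Its last term satisfies
$$\varrho^{-2d}(R')^{-\frac d2}=\Big(\frac{R_*}{R'}\Big)^{\frac d4}N\leq\varrho N .$$
Summing the geometric series gives
$$\Tr[1_{KR_*<H_0\leq R}Z]\leq CR^{\frac78}R_*^{\frac18}\,\N(Z)+CK^{-\frac18}N ,$$
with $C$ independent of $K$. Part (1), at the energy $KR_*$, then gives
$$N\leq C\big(KR_*+R^{\frac78}R_*^{\frac18}\big)\N(Z)+CK^{-\frac18}N+C\Tr[1_{H_0>R}Z].$$
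Fix $K$ so that the middle term can be absorbed. The proof is completed by noting that $KR_*\leq K^{1/8}R^{7/8}R_*^{1/8}$.
\end{proof}

\section{The limit law for the energy}\label{SecLimit}

From here on, $\rho_t$ and $\D$ refer to the original noise.

\subsection{Weak limits of the state}

The jump dynamics satisfies $2\int_t^\infty\D_\epsilon(\rho_r)\,dr\leq y(t)$. The forms $\D_\epsilon$ are bounded and increase as $\epsilon\searrow0$, so passing to the limit gives
\begin{equation}\label{Diss}
2\int_t^\infty\D(\rho_r)\,dr\leq y(t).
\end{equation}
Let $F(\omega)$ be self-adjoint, with $F$ and $[H_0,F]$ square integrable in Hilbert--Schmidt norm and $\D(F)<\infty$. Then, in the sense of distributions,
\begin{equation}\label{Weak}
\frac d{dt}\int\Tr[F\rho_t]\,d\mu=\int\Tr\big[\ii[H_\omega,F]\rho_t\big]\,d\mu-\D(F,\rho_t).
\end{equation}
Indeed, this holds with $P_\epsilon F$ in place of $F$ by~(\ref{Pil}), and~(\ref{Diss}) allows the limit $\epsilon\searrow0$.

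For $\tau>0$, put
$$\rho^h_\tau:=\rho_{\tau/h^4},\qquad\zeta^h_\tau:=h^{-2}(\rho^h_\tau-\br^h_\tau).$$
By~(\ref{Purity}) and~(\ref{Diss}), for $0<\tau_1<\tau_2$,
\begin{equation}\label{Bounded}
\int_{\tau_1}^{\tau_2}\Big(\hs{\br^h_\tau}^2+\D(\zeta^h_\tau)\Big)d\tau\leq Ch^d .
\end{equation}
In view of (S1) and the spectral gap, every sequence $h\to0$ has a subsequence with the following property. There are functions $w(\tau,z)$ and $\zeta(\tau,\omega,z)$, square integrable over $[\tau_1,\tau_2]\times\Omega\times T^*M$ for all $0<\tau_1<\tau_2$, such that for all $a\in C_c^\infty(T^*M)$,
$$\Tr[\Op(a)\br^h_\tau]\longrightarrow\int aw,\qquad\Tr[\Op(a)\zeta^h_\tau]\longrightarrow\int a\zeta .$$
Both limits are weak limits in $L^2_{\rm loc}(d\tau)$, the second with values in the form domain of $L$. By (S1) and~(\ref{Bounded}), the limits are unchanged if $\Op(a)$ is replaced by any $A\simeq a$.

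I assume below that the geodesic flow is ergodic. When $d=1$, the same arguments apply separately on $\{\xi>0\}$ and $\{\xi<0\}$, and the resulting identities are added. Let $d\nu=cE^{d/2-1}dE$ be the image of Liouville measure under $p$.

\begin{lemma}\label{LemCorr}
For almost every $\tau$, the limit $w$ is a function of $p$ whose derivative $w'$ is locally square integrable on $(0,\infty)$. Moreover, $\zeta-w'\sum_kX_kW_k$ is a function of $\tau$, $\omega$, and $p$.
\end{lemma}

\begin{proof}
Let $a$ be real, and take $A\simeq a$ self-adjoint. Use $F=hA$ in~(\ref{Weak}), and integrate against a smooth function of $\tau$ with compact support in $(0,\infty)$. By (S2) and~(\ref{Bounded}), only the commutator with $H_0$ survives as $h\to0$. Thus $\int w\{p,a\}=0$, and ergodicity makes $w$ a function of $p$.

Next use $F=h^{-1}g(\omega)A$, where $g$ is real, has mean zero, and lies in the form domain. The time derivative tends to zero, and the Dirichlet term is $O(h)$. The commutator with $H_0$ sees only $\zeta^h$, because $g$ has mean zero. In the commutators with the $W_k$, replacing $\rho^h$ by $\br^h$ costs $O(h^2)$. The limit is
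$$\int\zeta\{p,a\}+\sum_kX_k\int w\{W_k,a\}=0 .$$
For $a$ supported in $\{\xi\neq0\}$, integration by parts in the sense of distributions turns this into
\begin{equation}\label{Cell}
\int\Big(\zeta-w'\sum_kX_kW_k\Big)\{p,a\}=0 .
\end{equation}

Choose $k$ with $W_k$ nonconstant, multiply~(\ref{Cell}) by $X_k$, and integrate over $\Omega$. Take $a=\chi(p)\{p,W_k\}$ with $\chi\in C_c^\infty((0,\infty))$. The term containing $w'$ becomes a nonzero multiple of $\int w'(E)\chi(E)E\,d\nu$. The other term is bounded by a multiple of $\|\chi\|_{L^2}$, for $\chi$ supported in a fixed compact set. Hence $w'$ is locally square integrable. Equation~(\ref{Cell}) now says that the function in parentheses is invariant under the flow, and ergodicity completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmLimit}}

\begin{proof}[Proof of Thm.~\ref{ThmLimit}]
Let $f\in C_c^\infty(\R)$ be real, and put $F(\omega):=f(h^2H_\omega)$. I first compute the dependence of $F$ on $X$. Write $H=H_0+\sum_jX_jW_j$, with $X$ ranging over a bounded ball, and let $E_a$ be the eigenvalues of $H$. In an eigenbasis, $\partial_{X_j}F$ has the matrix elements
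$$h^2\,\frac{f(h^2E_a)-f(h^2E_b)}{h^2E_a-h^2E_b}\,(W_j)_{ab},$$
where the quotient is read as a derivative if $E_a=E_b$. The quotient differs from $f'(h^2E_a)$ by at most $Ch^2|E_a-E_b|$, and the difference vanishes unless $\min(E_a,E_b)\leq Ch^{-2}$. Therefore
$$\hs{\partial_{X_j}F-h^2f'(h^2H)W_j}\leq Ch^4\hs{[H,W_j]1_{H\leq Ch^{-2}}}\leq Ch^{3-\frac d2}.$$
By (S1)--(S3), it follows that
$$F=f(h^2H_0)+h^2\sum_jX_j\Op\big(f'(p)W_j\big)+\mathcal R(X),$$
where $\mathcal R(0)=0$ and $\mathcal R$ has Lipschitz constant $O(h^{3-d/2})$ in Hilbert--Schmidt norm. In particular $\D(\mathcal R(X))\leq Ch^{6-d}$.

Since $F$ commutes with $H_\omega$, (\ref{Weak}) and~(\ref{Bounded}) give
\begin{equation}\label{Flux}
\frac d{d\tau}\int\Tr[F\rho^h_\tau]\,d\mu=-\sum_j\D\Big(X_j,\ \Tr\big[\Op(f'(p)W_j)\zeta^h_\tau\big]\Big)+O(h)
\end{equation}
in $L^2_{\rm loc}(d\tau)$. The right side is bounded in that space, and $\int\Tr[F\rho_\tau^h]\,d\mu-\Tr[f(h^2H_0)\br^h_\tau]$ tends to zero locally uniformly in $\tau>0$. Along the subsequence, the distribution of $h^2H_0$ in the state $\br^h_\tau$ therefore converges for every $\tau>0$ to a measure $m_\tau$. This measure is continuous in $\tau$ and equals $w\,d\nu$ for almost every $\tau$. By Thm.~\ref{ThmMain}, $m_\tau$ is a probability measure, all moments converge, and
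\begin{equation}\label{Mom}
\int E^s\,dm_\tau\leq C_s\tau^{\frac s2},\qquad s>0 .
\end{equation}

Liouville measure on each level set of $p$ projects to a multiple of the volume on $M$. Since $W_j$ has mean zero, Lem.~\ref{LemCorr} gives
$$\int f'(p)W_j\,\zeta=\sum_kX_k\Big(\frac1{|M|}\int_MW_jW_k\Big)\int f'w'\,d\nu .$$
The last integral converges absolutely, because the same averaging expresses $w'$ in terms of the square integrable function $\zeta$. The limit of~(\ref{Flux}) is thus
$$\frac d{d\tau}\int f\,dm_\tau=-\sigma\int f'w'\,d\nu ,$$
which is the weak form of~(\ref{FP}).

Let $f(E)$ be $E^{2k}$, $k\geq1$, times a cutoff at large energies, and integrate by parts. The boundary term at zero is $O(E^{d/2}w(E))$. It vanishes along a sequence $E\searrow0$, since $w$ is $\nu$-integrable. After the cutoff is removed by means of~(\ref{Mom}), the moments $M_k(\tau):=\int E^{2k}dm_\tau$ satisfy
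$$M_k'=4\sigma k\Big(k-1+\frac d4\Big)M_{k-1},\qquad M_k(0+)=0,\qquad M_0=1 .$$
Hence $M_k(\tau)=(4\sigma\tau)^k\Gamma(k+\frac d4)/\Gamma(\frac d4)$. The gamma distribution is determined by its moments, so $E^2/(4\sigma\tau)$ has the gamma distribution with shape $d/4$ under $m_\tau$. This limit does not depend on the subsequence. Taking $\tau=1$ and $h=t^{-1/4}$ proves both assertions.
\end{proof}

\section{Verification of the geometric assumptions}\label{SecEx}

For $V_0=0$, the next lemma is Lebeau's theorem~\cite{Lebeau}. I include the usual argument, in the resolvent form of~\cite{BZ}, in order to allow a potential.

\begin{lemma}\label{LemGCC}
If every geodesic ray meets the open set $\Ob$, then~(\ref{Obs}) holds for some $T$.
\end{lemma}

\begin{proof}
By compactness there are $\chi\in C_c^\infty(\Ob)$ and $u_0>0$ with $0\leq\chi\leq1$ and $\int_0^{u_0}\chi\circ\varphi_u\,du>0$ on $\{p=1\}$. Let $E=h^{-2}$ be large, and let $\psi$ lie in the spectral subspace $\{|H_0-E|\leq1\}$. The calculus~(\ref{Calc}), with $\chi$ in place of $W_j$, gives
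$$\|\psi\|\leq C\int_0^{u_0}\|\chi e^{-\ii huH_0}\psi\|\,du+Ch\|\psi\|\leq C\|\chi\psi\|+Ch\|\psi\| .$$
Splitting a general $\psi$ into its components in this subspace and its complement yields
\begin{equation}\label{Res}
\|\psi\|\leq C\|(H_0-E)\psi\|+C\|\chi\psi\| .
\end{equation}
The inequality~(\ref{Res}) also holds for $E$ bounded above. Only finitely many eigenvalues are then involved, and by unique continuation no eigenfunction vanishes on an open set.

Take a nonzero $g\in C_c^\infty((0,1))$, and apply~(\ref{Res}) to the Fourier transform in $r$ of $g(r/T)e^{-\ii rH_0}\psi$. Plancherel's theorem gives
$$T\|\psi\|^2\leq CT^{-1}\|\psi\|^2+C\int_0^T\|\chi e^{-\ii rH_0}\psi\|^2\,dr ,$$
and it suffices to take $T$ large.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropEx}]
Part (1): Let $\mathcal P$ be the set of pairs consisting of a unit speed geodesic and a Jacobi field $J$ along it with $|J(0)|^2+|J'(0)|^2=1$. This is a compact manifold of dimension $4d-2$. Let $\mathcal G$ consist of those $W$ for which $dW(J(u))$ does not vanish identically on $u\geq0$ for any point of $\mathcal P$. By compactness, $\mathcal G$ is open.

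For density, fix $4d$ distinct positive times $u_i$ smaller than the injectivity radius. At these times the geodesic occupies distinct points, and $J$ vanishes at most once. The linear map $W\mapsto(dW(J(u_i)))_i$ therefore has rank at least $4d-1$ at each point of $\mathcal P$. By compactness, the same is true of its restriction to one finite dimensional subspace $\mathcal V\subset C^\infty(M,\R)$. Given $W$, consider the points of $\mathcal P\times\mathcal V$ at which $d(W+V)(J(u_i))=0$ for all $i$. They lie in countably many submanifolds of dimension $\dim\mathcal V-1$, so their projection to $\mathcal V$ has measure zero. Thus $W+V\in\mathcal G$ for almost every $V\in\mathcal V$.

Suppose that $W_1\in\mathcal G$. Then (B) holds for every $\Ob$. Taking $J$ to be the velocity field shows that every geodesic ray meets $\{\nabla W_1\neq0\}$. By compactness, there is a $\beta>0$ such that every geodesic ray meets $\Ob:=\{|\nabla W_1|>\beta\}$. Lemma~\ref{LemGCC} now gives (A). On a circle, Jacobi fields are affine in $u$, so every nonconstant function lies in $\mathcal G$.

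\medskip\noindent Part (2): Anantharaman and Maci\`a~\cite[Thm.~4]{AM} proved that~(\ref{Obs}) holds on $\mathbb T^d$ for every continuous real $V_0$, every nonempty open set, and every $T>0$. A small ball on whose closure $q>0$ therefore satisfies (A). If the $\nabla W_j$ span $\R^d$ on the closure of that ball, then a Jacobi field as in (B) vanishes for small $u$, and hence vanishes identically.

For $W_1$ proportional to $\cos x_1+\cos x_2$, choose the ball so that
$$\sin x_1\,\sin x_2\,\sin(x_1+x_2)\,\sin(x_1-x_2)\neq0$$
on its closure. For each $x$ in that closure and each $\xi\neq0$, the two functions $u\mapsto\sin(x_i+u\xi_i)$ are linearly independent. A Jacobi field has the form $\alpha+u\beta$, and the hypothesis of (B) reads
$$\sum_{i=1}^2(\alpha_i+u\beta_i)\sin(x_i+u\xi_i)=0,\qquad u\geq0 .$$
Dividing by $u$ and using almost periodicity gives $\beta=0$, and then $\alpha=0$.
\end{proof}

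\end{document}
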